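# 4d Conformal Fixed Lines and Orbifolds with Discrete Torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a finite test for the existence of a large $N$ conformal fixed line on D3-branes at an orbifold $\mathbb R^6/\Gamma$, for any finite $\Gamma\subset SU(4)$ and any discrete torsion. The test is necessary, and it is sufficient to all orders in planar perturbation theory except in an explicit borderline case involving elements of order 4 or 12. Without discrete torsion only supersymmetric orbifolds pass, as was known. With discrete torsion infinitely many ${\cal N}=0$ orbifolds pass, with real couplings. They realize at large $N$ the nonsupersymmetric fixed lines proposed by Kachru and Silverstein. In one infinite family, every twist that breaks supersymmetry also acts freely on $S^5$.

## 1. Introduction

Lines of conformal field theories in four dimensions are common with supersymmetry and hard to find without it. The duality between ${\cal N}=4$ Yang-Mills theory and strings on $AdS_5\times S^5$ [1] suggests a way to produce them. A quotient of the sphere can break every supersymmetry while leaving the isometries of $AdS_5$ intact.

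On this basis Kachru and Silverstein proposed that ${\cal N}=0$ orbifolds of the ${\cal N}=4$ theory have fixed lines, at least at large $N$, and they checked the one-loop gauge beta functions in an example [2]. The construction was generalized in [3], and the planar single-trace beta functions were shown to vanish to all orders in [4]. However, double-trace quartic couplings also run at leading order in $N$ [5,6,7]. Dymarsky, Klebanov and Roiban showed that in an ordinary nonsupersymmetric orbifold some of these couplings have no real zero [8] (see [9] for higher orders). The nonsupersymmetric deformation of [10] fails in the same way [11].

Planar conformality without supersymmetry has been found in other constructions. The type 0 orientifold of [12] is planar equivalent to a subsector of the ${\cal N}=4$ theory, and certain Banks-Zaks theories have circles of double-trace fixed points [13]. For orbifolds, one option not covered by [8] is discrete torsion [14]. Adams and Silverstein observed that it can project out the lightest tachyon and remove a one-loop instability [6]. Kakushadze used it to build a tachyon-free $\mathbb Z_3\times\mathbb Z_2\times\mathbb Z_2$ orbifold, and asked whether the double-trace couplings on its D3-branes have a fixed point [15].

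In this note we treat all orbifolds with discrete torsion, abelian or not. Our strategy is to separate the dynamics from the group theory. The beta function in the sector twisted by $g$ depends only on the matrix $g\in SU(4)$. The rest of the group and the discrete torsion decide only which operators of that sector are present. We analyze each $g$ once, using the one-loop computation of [8] as input, and obtain a criterion in terms of characters.

The criterion shows that nonsupersymmetric orbifolds with fixed lines exist. A simple one is a $\mathbb Z_5\times\mathbb Z_2\times\mathbb Z_2$ orbifold with gauge group $SU(2N)^5$, and there are infinitely many others. The model of [15] is not among them, although it has no tachyon in flat space.

Throughout, a fixed line means a real zero of all beta functions at leading order in $1/N$, as a formal power series in the 't Hooft coupling starting from the free theory. Scalar masses are tuned to zero.

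In §2 we set up the planar beta functions and state the criterion. We prove it by treating the sectors that preserve a supercharge in §3 and the remaining sectors in §4. Examples are given in §5, and §6 discusses the string duals and what remains open.

## 2. Orbifolds with Discrete Torsion

Let $\Gamma\subset SU(4)$ be finite. We identify $g\in\Gamma$ with its action on the four Weyl fermions $\psi_A$, and write $R_g$ for its action on the six real scalars. With discrete torsion the Chan-Paton matrices form a projective representation, $\gamma_g\gamma_h=\alpha(g,h)\gamma_{gh}$ [14]. We take $N$ copies of the regular projective representation, so that

$$\mathrm{Tr}\,\gamma_g=N|\Gamma|\,\delta_{g,1}. \tag{2.1}$$

From the $U(N|\Gamma|)$ ${\cal N}=4$ theory we keep the fields that satisfy $\Phi=\rho(g)\gamma_g\Phi\gamma_g^{-1}$, where $\rho(g)=1,\ R_g,\ g$ for vectors, scalars and fermions. As in [8], we drop the $U(1)$ vector fields and the traces of adjoint matter. The gauge group is then $\prod_a SU(d_aN)$, where the $d_a$ are the dimensions of the irreducible projective representations. Its anomalies cancel by (2.1).

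The single-trace couplings are the inherited ones. They are fixed by $\lambda\propto g_{YM}^2N$, which we normalize so that the one-loop Konishi anomalous dimension is $3\lambda$. Since all fields are traceless, the only multi-trace marginal operators are products of two scalar bilinears.

**The bilinears.** Every gauge invariant scalar bilinear is a combination of operators $\mathrm{Tr}(\gamma_g\phi\phi)$. We say that such an operator lies in the sector $g$. Write $g=\mathrm{diag}(e^{iy_1},\dots,e^{iy_4})$ with $\sum y_A=0$. Then $g$ rotates the complex scalar $X^i$ by the angle

$$\theta_i=y_j+y_k,\qquad \{i,j,k\}=\{1,2,3\}.$$

Let $\phi_\mu$ run over $X^i,\bar X^i$, with angles $\theta_\mu=\pm\theta_i$. The projection by $g$ and cyclicity of the trace give

$$\mathrm{Tr}(\gamma_g\phi_\mu\phi_\nu)=e^{i\theta_\nu}\,\mathrm{Tr}(\gamma_g\phi_\nu\phi_\mu). \tag{2.2}$$

So there is one operator for each pair $\mu\ne\nu$ with $e^{i(\theta_\mu+\theta_\nu)}=1$, and one for each $\mu=\nu$ with $e^{i\theta_\mu}=1$.

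These operators span a representation $B_g$ of the centralizer $H_g$ of $g$ in $SU(4)$, which is a connected group. The zero weight space has the basis

$$O_i=e^{i\theta_i/2}\,\mathrm{Tr}(\gamma_gX^i\bar X^i),\qquad i=1,2,3. \tag{2.3}$$

The nonzero weights each occur once. They are the roots of $H_g$, and twice the weights of the scalars fixed by $g$. Comparing weights, we find

$$B_g=(\text{singlets})\ \oplus\ \mathrm{Sym}^2_0V_g\ \oplus\ \bigoplus_E\mathfrak{sl}(E). \tag{2.4}$$

Here $V_g\subset\mathbb R^6$ is the fixed space of $R_g$, and $\mathrm{Sym}^2_0$ denotes complex traceless symmetric tensors. To describe the last sum, let $E$ be an eigenspace of $g$ of dimension at least two, with eigenvalue $e^{iu}$, and write the four eigenvalues of $g$ as

$$e^{iu},\quad e^{iu},\quad e^{-iu+i\theta},\quad e^{-iu-i\theta}. \tag{2.5}$$

The sum runs over those $E$ with $\cos\theta\neq1$. When $\cos\theta=1$, the roots of $\mathfrak{sl}(E)$ are already counted in $\mathrm{Sym}^2_0V_g$.

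We must still impose the projection by the rest of $\Gamma$. It identifies conjugate sectors. For $h$ in $C_g=\Gamma\cap H_g$ we have

$$\gamma_h\gamma_g\gamma_h^{-1}=\epsilon_g(h)\,\gamma_g, \tag{2.6}$$

where $\epsilon_g$ is a character of $C_g$. The operators that survive form the subspace $B_g^\epsilon\subset B_g$ on which $C_g$ acts by $\epsilon_g$. (The weights of $B_g$ come in opposite pairs, so nothing below changes if a convention replaces $\epsilon_g$ by its inverse.)

In an orthonormal basis, the double-trace couplings form a Hermitian matrix $F$ on $\bigoplus_{[g]}B_g^\epsilon$. It must be compatible with complex conjugation, which exchanges the sectors $g$ and $g^{-1}$. We normalize $F$ so that its contribution to the one-loop anomalous dimension matrix of the bilinears is $F$ itself.

**The planar beta functions.** We need the following extension of the inheritance argument of [4].

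> At leading order in $N$, the single-trace couplings do not run, for any $F$. The beta function $\beta_F$ is a sum of terms $L_0FL_1F\cdots FL_m$ with block diagonal $L_j$. The block of $L_j$ in the sector $g$ is the restriction to $B_g^\epsilon$ of an $H_g$-invariant operator on $B_g$, which depends on $\lambda$ and $g$ but not on $\Gamma$ or $\alpha$.

To see this, write each propagator as the ${\cal N}=4$ propagator times the projector $|\Gamma|^{-1}\sum_h\rho(h)\otimes\mathrm{Ad}\,\gamma_h$, minus its singlet part. A double-trace vertex or a singlet subtraction acts as a tube joining two surfaces. A closed loop of tubes costs $1/N^2$, so the leading diagrams are trees of planar pieces.

A singlet subtraction in such a tree makes the diagram one-particle reducible, so we can omit it. A branch with no external legs is a massless tadpole and vanishes. Hence a single-trace amplitude consists of one disc, and a double-trace four-point amplitude consists of a chain of cylinders joined by $F$.

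Within one piece, each propagator carries an element of $\Gamma$. By (2.1), the product of these elements around each closed index loop must be the identity. The vertices are $\Gamma$-invariant, so we may set the elements on a spanning tree to the identity.

On a disc, all the other elements are then trivial as well. We recover the planar ${\cal N}=4$ diagram with 't Hooft coupling $g_{YM}^2N$, and the single-trace beta functions vanish.

On a cylinder one element $g$ remains. It is carried by the propagators that cross a seam running from one boundary to the other. A closed index loop meets $\gamma_g$ and $\gamma_g^{-1}$ equally often, so no factor of $\alpha$ appears. The result is $|\Gamma|^{-1}\sum_g$ of the ${\cal N}=4$ diagram, with $\rho(g)$ inserted along the seam and $\gamma_g^{\pm1}$ inserted in the two boundary traces. This kernel depends only on $g$ and is $H_g$-invariant. The sum over a conjugacy class leaves a factor $1/|C_g|$, which cancels the factor $|C_g|$ in the squared norm of the operators in $B_g^\epsilon$.

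Minimal subtraction acts only on the momentum integrals, so the counterterms have the same structure. This proves the statement. (In a scheme that does not respect supersymmetry, the supersymmetric relations among couplings acquire finite corrections. This does not affect the argument.)

At one loop the beta function is quadratic in $F$ [7], and we can complete the square:

$$\beta_F=(F+\lambda A)^2-\lambda^2M+(\text{cubic and higher in }F,\lambda). \tag{2.7}$$

Here $\lambda A$ is the one-loop anomalous dimension matrix at $F=0$. Both $A$ and $M$ are Hermitian and have the block structure just described.

**The criterion.** Define

$$D(g)=\det(1-g)=2-2\,\mathrm{Re}\,\mathrm{Tr}\,g+\mathrm{Tr}\,R_g. \tag{2.8}$$

This vanishes exactly when $g$ fixes a spinor, that is, when $g$ preserves a supercharge. We call $g$ *tachyonic* if $D(g)>0$. This is the region in which the twisted string ground state in flat space has negative energy [8]. Our main result is the following.

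> Consider these conditions on every tachyonic $g\in\Gamma$.
>
> **(A)** The character $\epsilon_g$ is nontrivial.
>
> **(B)** The character $\epsilon_g$ does not occur in $\mathrm{Sym}^2_0V_g$.
>
> **(C)** If $\epsilon_g$ occurs in a summand $\mathfrak{sl}(E)$ of (2.4), then $1+\cos u\ge2\cos\theta$.
>
> The one-loop beta functions have a real zero with $\lambda\ne0$ if and only if (A), (B) and (C) hold. These conditions are necessary for a fixed line. If they hold with strict inequality in (C), there is a fixed line to all orders in planar perturbation theory.
>
> Equality in (C) can occur only if $g$ or $g^{-1}$ has eigenvalues
> $$(-1,-1,i,-i)\qquad\text{or}\qquad(i,\,i,\,e^{-i\pi/6},\,e^{-5i\pi/6}). \tag{2.9}$$

In particular, if $\Gamma$ has no element of order 4, the three conditions are necessary and sufficient to all orders.

## 3. Supersymmetric Sectors

Suppose that $g$ fixes a spinor, although $\Gamma$ as a whole need not. The matrix $M$ can then have zero eigenvalues, so a one-loop zero would not by itself control higher orders. We use instead the fact that the beta function does not depend on $\Gamma$.

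Consider the ordinary orbifold by the cyclic group generated by $g$. All of $B_g$ survives in this theory, and the theory has at least ${\cal N}=1$ supersymmetry. Its superspace action, with traceless superfields, contains only single-trace couplings. Eliminating the traceless auxiliary fields produces double-trace terms, which subtract the singlet parts from the squares of the $D$- and $F$-terms [8].

Supersymmetry therefore determines a block diagonal coupling $F^{\rm susy}(\lambda)$ in terms of the single-trace couplings, and renormalization preserves this relation. The single-trace couplings do not run at large $N$, so neither does $F^{\rm susy}$. For $g=1$ this is the ${\cal N}=4$ theory, with $F^{\rm susy}=0$.

The group $H_g$ preserves the space of spinors fixed by $g$. It therefore acts on the supersymmetric theory as a group of flavor and R-symmetries, and the block $F_g^{\rm susy}$ commutes with $H_g$.

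Now return to the original pair $(\Gamma,\alpha)$. The projector onto $B_g^\epsilon$ is built from elements of $H_g$, so it commutes with $F_g^{\rm susy}$ and with every $L_j$. Restricting the equation $\beta_F=0$ to $B_g^\epsilon$, we conclude:

> If $D(g)=0$, the restriction of $F_g^{\rm susy}(\lambda)$ to $B_g^\epsilon$ is a zero of the beta function in the sector $g$, to all orders.

Different sectors are free to use different supercharges in this argument.

## 4. Nonsupersymmetric Sectors

We now find the sign of $M$ on each summand of (2.4). The nontrivial irreducible summands occur with multiplicity one, so $M$ is a number on each of them.

**Zero weights.** Put $c_i=\cos(\theta_i/2)$. In the basis (2.3), the result of [8] (equations (47)–(51) there) reads

$$A_{ij}=\delta_{ij}(1-\cos\theta_i)+c_ic_j,$$

$$M_{ii}=1-\tfrac12\cos\theta_i-\tfrac12\sum_l\cos\theta_l+4c_1c_2c_3,\qquad M_{ij}=c_ic_j+2c_k, \tag{4.1}$$

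where $\{i,j,k\}=\{1,2,3\}$ in the last formula. Introduce the matrix

$$G=\begin{pmatrix}1&c_3&c_2\\ c_3&1&c_1\\ c_2&c_1&1\end{pmatrix},\qquad \det G=1-\sum_lc_l^2+2c_1c_2c_3.$$

Since $\mathrm{Re}\,\mathrm{Tr}\,g=4c_1c_2c_3$ and $\mathrm{Tr}\,R_g=4\sum c_l^2-6$, we have $D(g)=-4\det G$. The entries of $G^2$ are $(G^2)_{ii}=1+\sum_lc_l^2-c_i^2$ and $(G^2)_{ij}=c_ic_j+2c_k$. Also $M_{ii}=3-c_i^2-\sum_lc_l^2+4c_1c_2c_3$. Comparing, we obtain

$$M=G^2+2\det G=G^2-\tfrac12D(g), \tag{4.2}$$

where the scalar terms multiply the unit matrix.

The supersymmetric case $M=G^2$ was noted in [8], and it gives a check on §3. For $y_4=0$ one finds $G_{ij}-A_{ij}=-\sin(\theta_i/2)\sin(\theta_j/2)$. Thus $F=\lambda(G-A)$ is a zero of (2.7), and it is proportional to minus the square of $\mathrm{Tr}\,\gamma_g\sum_i[X^i,\bar X^i]$.

If $D(g)<0$, then (4.2) is positive definite.

If $D(g)>0$, then $G$ has negative determinant and trace 3. Its eigenvalues are therefore $-\mu,\mu_1,\mu_2$ with all three $\mu$'s positive. The principal $2\times2$ minors of $G$ sum to $\sum(1-c_i^2)\ge0$, which gives

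$$\mu_1\mu_2\ge\mu(\mu_1+\mu_2)=\mu(3+\mu).$$

On the eigenvector $v$ of $G$ with eigenvalue $-\mu$, we then have

$$M=\mu^2-2\mu\mu_1\mu_2<0. \tag{4.3}$$

We claim that $v$ is a singlet of $H_g$. First note that $G$ does not depend on how the eigenvalues of $g$ are labelled. A permutation of the $y_A$ permutes the $c_i$ and the $O_i$ together, and a shift by $2\pi$ flips the signs of two $c_i$ and of the same two $O_i$.

Given a root $SU(2)$ of $H_g$, we may therefore take it to act on $\psi_1,\psi_2$, with $y_1=y_2$. It fixes $O_1+O_2$ and $O_3$, while $O_1-O_2$ belongs to a triplet. Since $c_1=c_2$, the vector $O_1-O_2$ is an eigenvector of $G$ with eigenvalue $1-c_3\ge0$. So $v$ is orthogonal to it and is fixed by this $SU(2)$. The root $SU(2)$'s and the maximal torus generate $H_g$, which proves the claim.

**The summands $\mathfrak{sl}(E)$.** We can evaluate $M$ on such a summand using its element $O_1-O_2$. In the notation (2.5) we have $c_3=\cos u$ and $c_1=c_2=\cos(\theta/2)$, so that $\det G=(1-\cos u)(\cos u-\cos\theta)$. Then (4.2) gives

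$$M\big|_{\mathfrak{sl}(E)}=(1-\cos u)(1+\cos u-2\cos\theta). \tag{4.4}$$

For $\theta=2u$ this reproduces the octet discriminant of [7,8].

**The summand $\mathrm{Sym}^2_0V_g$.** Each of its irreducible components contains an operator $\mathrm{Tr}(\gamma_gX^2)$, where $X$ is a complex scalar fixed by $g$ and $X^2$ here denotes its square. The one-loop dilatation operator annihilates $X\otimes X$ [16], so $A=0$ on this operator. Hence $-\lambda^2M$ is the value of $\beta_F$ at $F=0$.

We read this off from the Coleman-Weinberg potential, as in [5,6]. In the cyclic orbifold by $g$, give $X$ a diagonal expectation value with entries $x_a$, and let $\gamma_a$ be the eigenvalues of $\gamma_g$. All modes with indices $ab$ have mass proportional to $|x_a-x_b|$. In the term twisted by $g$, the bosons have total weight $2+\mathrm{Tr}\,R_g$ and the fermions have weight $-2\,\mathrm{Re}\,\mathrm{Tr}\,g$. The beta function of the potential is therefore a positive multiple of

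$$D(g)\sum_{a,b}\gamma_a\bar\gamma_b|x_a-x_b|^4=D(g)\Big(|\mathrm{Tr}\,\gamma_gXX|^2+|\mathrm{Tr}\,\gamma_g\bar X\bar X|^2+4|\mathrm{Tr}\,\gamma_gX\bar X|^2\Big).$$

Here we used $\mathrm{Tr}\,\gamma_g=\mathrm{Tr}\,\gamma_gX=\mathrm{Tr}\,\gamma_g\bar X=0$. So $M$ is a negative multiple of $D(g)$. Comparing the last term with (4.1) fixes the constant:

$$M\big|_{\mathrm{Sym}^2_0V_g}=-\tfrac14D(g). \tag{4.5}$$

This agrees with the beta function found in [11]. Note also that $V_g\neq0$ forces some $c_i=\pm1$, and then $D(g)=4(c_j\mp c_k)^2\ge0$.

**Proof of the criterion.** A zero of (2.7) near the free theory has $F=\lambda F_1+\cdots$ with

$$(F_1+A)^2=M.$$

This has a Hermitian solution if and only if $M\ge0$ on every $B_g^\epsilon$. The conclusion holds even if $F$ is allowed to mix different sectors. There are three cases.

- If $D(g)=0$, then $M\ge0$ on $B_g$, by (4.2) and (4.5).
- If $D(g)<0$, then $V_g=0$. Every summand of $B_g$ contains a zero weight, so $M>0$ on $B_g$.
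- If $D(g)>0$, the singlets survive exactly when $\epsilon_g$ is trivial, and by (4.3) they include a negative direction. By (4.5), every surviving operator in $\mathrm{Sym}^2_0V_g$ is a negative direction. Since $\cos u\neq1$, the sign on $\mathfrak{sl}(E)$ is that of $1+\cos u-2\cos\theta$.

So $M\ge0$ is equivalent to (A), (B) and (C). This proves the one-loop statement and the necessity.

Now suppose that the conditions hold with strict inequality in (C). Take $F$ block diagonal, and use §3 in the sectors with $D(g)=0$. In every other sector $M$ is positive definite on $B_g^\epsilon$, and we set

$$F_g=\lambda(\sqrt M-A)+\sum_{n\ge2}\lambda^nF_n. \tag{4.6}$$

At order $\lambda^{n+1}$, the equation $\beta_F=0$ has the form

$$\sqrt M\,F_n+F_n\sqrt M=S_n,$$

where $S_n$ is Hermitian and depends only on lower orders. In an eigenbasis of $\sqrt M$, with eigenvalues $m_p>0$, the unique solution is $(F_n)_{pq}=(S_n)_{pq}/(m_p+m_q)$. It is Hermitian, and by uniqueness it is compatible with complex conjugation. We thus obtain a real fixed line to all orders. The bilinears in these sectors have the real dimensions $2+\lambda\sqrt M+O(\lambda^2)$.

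Finally, suppose that equality holds in (C). Since $g$ has finite order, $\cos u=2\cos\theta-1$ is an algebraic integer whose Galois conjugates all lie in $[-1,1]$. Their product is an integer, so $\cos u\in\{0,\pm1\}$. The value $1$ is supersymmetric. The remaining possibilities are $(\cos u,\cos\theta)=(-1,0)$ and $(0,\frac12)$, which give (2.9). This completes the proof.

As a first application, average (2.8) over a finite group that fixes no spinor. The traces of $g$ average to zero, and

$$\frac1{|\Gamma|}\sum_gD(g)=2+\dim(\mathbb R^6)^\Gamma>0. \tag{4.7}$$

So every nonsupersymmetric group contains a tachyonic element. Without discrete torsion this element violates (A), and we recover the no-go theorem of [8].

## 5. Nonsupersymmetric Theories

We now take $\Gamma$ to lie in the diagonal torus, and write $\xi_A=e^{iy_A}$ for its four basic characters. Let $K$ be the subgroup of elements $g$ with $\epsilon_g=1$. Then $|\Gamma/K|=d^2$ for an integer $d$. The theory has gauge group $SU(dN)^{|K|}$ and the field content of the ordinary orbifold by $K$.

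By (4.7), condition (A) says exactly that $K$ fixes a spinor. We take $\xi_4=1$ on $K$.

The nonzero weights of bilinears have the form $\xi_A/\xi_B$ or $(\xi_A\xi_B)^2$. Each $\epsilon_g$ is trivial on $K$, so a weight $w$ can survive only if it is trivial on $K$. It can then appear only in the coset of $K$ on which $\epsilon_g=w$. This makes (B) and (C) easy to check.

**A model of order 20.** Let $\Gamma=\mathbb Z_5\times\mathbb Z_2\times\mathbb Z_2$ be generated by

$$k=\mathrm{diag}(\omega,\omega,\omega^3,1),\qquad a=\mathrm{diag}(1,-1,1,-1),\qquad b=\mathrm{diag}(-1,1,1,-1), \tag{5.1}$$

with $\omega=e^{2\pi i/5}$ and $\gamma_a\gamma_b=-\gamma_b\gamma_a$. The element $k$ fixes only the fourth spinor, and $a$ does not fix it. So $\Gamma$ preserves no supercharge. Here $K=\langle k\rangle$, and the gauge group is $SU(2N)^5$.

The matrices $\gamma_a,\gamma_b$ can be taken to be Pauli matrices. Each field is then a field of the ${\cal N}=1$ $\mathbb Z_5$ quiver, times a Pauli matrix or the unit matrix. The effect on the action is to turn commutators into anticommutators for fields that carry different Pauli matrices.

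The only nonzero weights that are trivial on $K$ are $(\xi_1/\xi_2)^{\pm1}$. These equal $-1$ on both $a$ and $b$, so they coincide with $\epsilon_{ab}$. The corresponding operators lie in the sectors $abk^j$. But $ab=\mathrm{diag}(-1,-1,1,1)$, so all these sectors fix the fourth spinor. No bilinear survives in any tachyonic sector, and **the theory has a fixed line to all orders**.

At lowest order, the scalar potential on this line is the inherited sum of squared $F$- and $D$-terms, with the traces of the $D$-term removed. It is therefore nonnegative.

**The model of [15].** In our notation this is (5.1) with $k$ replaced by $\mathrm{diag}(\omega,\omega,\omega,1)$, where now $\omega=e^{2\pi i/3}$. Consider

$$g=ak=\mathrm{diag}(\omega,-\omega,\omega,-1),$$

which has $D(g)=6$. The weight $\xi_1/\xi_3$ takes the values $1,1,-1$ on $k,a,b$, so it equals $\epsilon_g$ and survives. For this operator $\cos u=-\frac12$ and $\cos\theta=\frac12$, and (4.4) gives

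$$M=-\tfrac34.$$

There is no weakly coupled fixed line, which answers the question raised in [15]. It also shows that, with discrete torsion, the absence of flat space tachyons no longer guarantees conformality.

**Infinite families.** All abelian models with a given $K$ can be described at once. Let $\Lambda_K\cong\mathbb Z^3$ be the lattice of torus characters that are trivial on $K$. Choose an alternating bicharacter $q:\Lambda_K\times\Lambda_K\to U(1)$ of finite order. Such $q$ are dense in a three-torus.

For each $w\in\Lambda_K$, the diagonal matrices $g$ that satisfy

$$w'(g)=q(w,w')\qquad\text{for all }w'\in\Lambda_K \tag{5.2}$$

form a coset of $K$. The union of these cosets is a finite group $\Gamma_q$. Setting $\epsilon_g=w$ on the coset (5.2) defines an alternating bicharacter of $\Gamma_q$ with radical $K$, and hence a discrete torsion. Conversely, (5.2) recovers $q$ from any abelian model.

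The group $\Gamma_q$ fixes the fourth spinor only if $q(\,\cdot\,,\xi_4)=1$, which cuts out a one-dimensional subgroup of the three-torus. For trivial $K$ these theories are the rational cases of the deformation in [10]. The role of a larger $K$ is to remove the operators that cause the running found in [11].

Suppose that the restrictions of $\xi_1,\xi_2,\xi_3$ to $K$ are distinct and have order greater than two. An example is the $\mathbb Z_7$ with weights $(1,2,4,0)$. On $K$ the nonzero weights become $\xi_i^{\pm1}$, $\xi_i/\xi_j$ and $\xi_i^{\pm2}$, and none of these is trivial. So (B) and (C) hold automatically, and **there is a fixed line for every $q$**.

The $\mathbb Z_3$ quiver of [2] gives examples of a different kind. Take $K$ to be generated by $\mathrm{diag}(\omega,\omega,\omega,1)$ with $\omega=e^{2\pi i/3}$. The nonzero weights that are trivial on $K$ are the $\xi_i/\xi_j$.

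Let $q_0$ describe the supersymmetric extension of $K$ by $\mathbb Z_2\times\mathbb Z_2\subset SU(3)$ with discrete torsion. The weight $\xi_1/\xi_2$ then lies in the sectors $\mathrm{diag}(-\omega^j,-\omega^j,\omega^j,1)$, and similarly for the other roots. In these sectors $u\in\{\pi,\pm\pi/3\}$ and $\cos\theta=\cos u$, so

$$M=(1-\cos u)^2\ge\tfrac14.$$

The cosets (5.2) vary continuously with $q$. Hence (C) holds strictly, and there is a fixed line, for all $q$ near $q_0$.

When such a $q$ breaks supersymmetry, one of these cosets has $y_4=-\eta$ with $\eta$ small and nonzero. This is because $\xi_4$ and the $\xi_i/\xi_j$ generate $\Lambda_K$. On that coset

$$D(g)=4(1-\cos u)\big(\cos(u-\eta)-\cos u\big),$$

which is positive for one of the two values $u\approx\pm\pi/3$. So in these models a bilinear survives in a tachyonic sector, and its coupling nevertheless has a real fixed point.

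**Absence of supersymmetry.** All these theories have ${\cal N}=1$ field content, so we should check that no supersymmetry is hidden in their interactions. In each case $K$ fixes only the fourth spinor. The only adjoint fermions, and so the only candidate gauginos, therefore come from $\psi_4$.

Choose $t\in\Gamma$ with $\epsilon_t=\xi_4^{-1}$. Then $\psi_4=\gamma_t\chi$, where $\chi$ takes values in the gauge algebra, and the Yukawa couplings of $\chi$ are

$$\mathrm{Tr}\,X^i[\psi_4,\psi_i]=\mathrm{Tr}\,X^i\gamma_t\big(\chi\psi_i-\xi_i(t)\,\psi_i\chi\big). \tag{5.3}$$

Supersymmetry would require an ordinary commutator in (5.3), after multiplying $\chi$ by a phase $\eta_r$ at each node $r$. That is, it would require $\xi_i(t)=\eta_r/\eta_s$ on each arrow of type $i$ between nodes $r$ and $s$.

Multiplying around closed paths in the quiver gives $w(t)=1$ for every product $w$ of $\xi_1,\xi_2,\xi_3$ that is trivial on $K$. These products exhaust the characters of $\Gamma/K$. So $t\in K$, and $\xi_4=1$ on all of $\Gamma$. Whenever $\Gamma$ does not fix the fourth spinor, the theory thus has no supersymmetry.

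**A family with supersymmetric singularities.** Let $n\ge7$ be coprime to 6, and let $\zeta=e^{2\pi i/n^2}$. Take $\Gamma=\mathbb Z_{n^2}\times\mathbb Z_n$ to be generated by

$$g_1=\mathrm{diag}(\zeta,\zeta^2,\zeta^{n-3},\zeta^{-n}),\qquad g_2=\mathrm{diag}(\zeta^n,\zeta^{-n},1,1), \tag{5.4}$$

with $\gamma_{g_1}\gamma_{g_2}=e^{2\pi i/n}\gamma_{g_2}\gamma_{g_1}$. The element $g_1$ fixes no spinor. The subgroup $K=\langle g_1^n\rangle$ is a $\mathbb Z_n$ with weights $(1,2,-3,0)$. The first three weights are distinct and have order $n$, so this $SU(nN)^n$ theory has a fixed line to all orders.

Now suppose that $g_1^sg_2^t$ fixes a point of $S^5$. Then $\xi_i\xi_4=1$ on this element for some $i$. Reducing the exponent of $\zeta$ modulo $n$ gives $sm_i\equiv0$, where $(m_1,m_2,m_3)=(1,2,n-3)$. Each $m_i$ is coprime to $n$, so $n$ divides $s$, and the element fixes the fourth spinor. In this family, therefore, **every twist that breaks supersymmetry acts freely on $S^5$**.

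## 6. Discussion

We have shown that discrete torsion allows nonsupersymmetric orbifolds of the ${\cal N}=4$ theory to have real planar fixed lines, and we have given a criterion for when this happens. The criterion leaves one case undecided beyond one loop. If an element (2.9) occurs and an operator that saturates (C) survives, its one-loop discriminant vanishes with no supersymmetry to protect it. A higher-loop computation, which we have not done, would then be needed.

The family (5.4) also looks well behaved at strong coupling. The usual semiclassical argument [6], which we do not claim as a proof, runs as follows. Untwisted states on $AdS_5\times S^5/\Gamma$ are a subset of the states on $AdS_5\times S^5$. States twisted by an element with fixed points are a subset of the states of a supersymmetric orbifold. All other twisted strings are stretched and become heavy at large radius. So there should be no tachyon at large $\lambda$.

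Ordinary freely acting orbifolds share this property, but they are not conformal at small $\lambda$. The models (5.4) pass both tests. It would be interesting to know whether the fixed line continues through intermediate coupling, a question that planar integrability may be able to answer.

Our results are perturbative and hold at leading order in $1/N$. We have not studied the quantum lifting of the classical flat directions, or nonperturbative decays of the kind found or conjectured in [17]. Nor do we claim that the line survives $1/N$ corrections. It was suggested in [2] that these corrections are dual to the dilaton potential, and hence to the vacuum energy, of the string background. That comparison needs a background that is conformal at string tree level, and the orbifolds of §5 provide explicit candidates.
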